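\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}
\def\G{\mathbb G}\def\R{\mathbb R}\def\C{\mathbb C}\def\P{\mathbb P}
\def\F{\mathcal F}\def\Y{\mathcal Y}\def\B{\mathcal B}
\def\ep{\varepsilon}\def\Sym{\operatorname{Sym}}

\title{\bf Real Planes on Intersections of Cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the planes that lie on a given number of cubic and quadric hypersurfaces and satisfy enough Schubert conditions to make their number finite. We show that the hypersurfaces and the conditions can be chosen over $\R$ so that all of these planes are distinct and real. This answers Fulton's reality question for this class of problems, in every dimension.
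\end{abstract}

\vskip.3in

A Fano problem asks for the number of $r$-dimensional linear spaces on a general complete intersection in $\P^n$. An equation of degree $d$ defines a section of the bundle $\Sym^dS^*$ over the Grassmannian, where $S$ is the tautological bundle, and the linear spaces are the common zeros of these sections. If they move in a family, one cuts the family down by Schubert conditions. Over $\C$ the resulting count is a Chern number \cite{dm}. Over $\R$ it depends on the equations.

Fulton asked how many solutions of an enumerative problem can be real \cite[p.~55]{fu}. A problem is called {\em fully real} if all of them can be \cite{so1}. The oldest example is the Fano problem of the 27 lines on a cubic surface. In this paper we prove full reality for planes ($r=2$) whenever the equations have degree at most three.

The strategy is to degenerate a single cubic until its variety of planes falls apart into Schubert varieties, for which full reality is known. A real solution of the limiting problem can be deformed back to a real solution provided that it is simple. The task is therefore to find a degeneration in which no multiplicities appear. Three things stand in the way.

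First, a degenerate cubic contains too many planes. If the cubic becomes a union of three hyperplanes, any plane in one of them is a solution, and the next term of the equation decides which of these planes survive. Degenerating that term in turn, we are led to planes carrying a triangle or a quadrilateral, at whose vertices a third cubic must vanish.

Second, one cannot simply continue with general products of linear forms. Such a product has singular points, near which its perturbation looks like a hyperbola $xy=\ep$. Small triangles inscribed in the hyperbola, with sides of prescribed directions, come in pairs, and their reality depends on a sign that varies from one solution to another. We avoid them by choosing the third cubic to share a factor with the second.

Third, the limit has many components, built from the same linear forms, and one motion of those forms has to simplify all of them at once. We isolate a class of varieties, called {\em elementary}, that stays elementary and reduced whenever one form is moved onto another. Most of our components are elementary, and five moves take care of the others. A B\'ezout count shows that nothing has been missed.

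\bigskip

\noindent{\bf Reality Theorem}\quad{\em Let $d_1,\dots,d_k\in\{2,3\}$ and let $\lambda^1,\dots,\lambda^m$, $m\ge0$, be Schubert conditions on planes in $\P^n$ with
$$
\sum_i\binom{d_i+2}{2}+\sum_j|\lambda^j|\ =\ 3(n-2).
$$
Then there is a non-empty open set of real forms $F_i$ of degree $d_i$ and real flags for which exactly
$$
N\ =\ \int_{{\rm Gr}(3,n+1)}\ \prod_i c_{\rm top}(\Sym^{d_i}S^*)\ \prod_j\sigma_{\lambda^j}
$$
complex planes lie on $F_1=\dots=F_k=0$ and satisfy the Schubert conditions, and all $N$ are real.}

\bigskip

The theorem does not settle every Fano problem. We prove nothing about planes on hypersurfaces of degree four or more, or about linear spaces of dimension three or more. The quadrics are included because they cost only a few lines; the substance is the cubic case.

Full reality is known for the 3264 conics tangent to five conics \cite{rtv}, and for Schubert problems on Grassmannians by the work of Sottile, Vakil, and Mukhin, Tarasov and Varchenko \cite{so2,v,mtv1,mtv2}. For Fano problems, Okonek and Teleman and Finashin and Kharlamov obtained lower bounds from signed counts of odd-dimensional linear spaces \cite{ot,fk1,fk2}, and the Galois groups are surveyed in \cite{sy}. We know of no earlier proof of full reality for a Fano problem with $r\ge2$ that involves an equation of degree greater than two.

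Several of our tools are borrowed. Following linear spaces as a hypersurface breaks into hyperplanes is an idea of Segre \cite{se}, developed by Katz \cite{ka} and Wu \cite{wu}. Deducing reality from degenerations without multiplicities is the method of Sottile \cite{so1} and Vakil \cite{v}. The moves of Section 2 are the geometric shifts used by Vakil and by Knutson \cite{kn}.

\vskip.3in

\noindent{\bf\Large Contents}

\medskip

\begin{minipage}[t]{2.9in}\small
1.\ Transverse Points and Degrees\\
2.\ Shifts of Elementary Varieties\\
3.\ Degenerating the Equation\\
4.\ Triangles
\end{minipage}
\begin{minipage}[t]{2.9in}\small
5.\ Quadrilaterals\\
6.\ Breaking the Quadrilaterals\\
7.\ The Reality Theorem and Examples
\end{minipage}

\section{Transverse Points and Degrees}

This section sets up a way of comparing numbers of real solutions, and collects the degree formulas used later.

Fix $M\ge13$ and let $\G$ be the Grassmannian of 3-dimensional subspaces $\Lambda\subset\C^M$. The coordinates $x_1,\dots,x_M$ will be called {\em forms}. A {\em flat} is a linear subspace of $\Lambda$; flats of dimension one and two are {\em points} and {\em lines}. A basis of $\Lambda$ determines a $3\times M$ matrix whose columns are the restrictions of the forms, and conditions on forms always refer to these columns. We write $[xyz]$ for the determinant of three columns, $x\parallel y$ if two columns are dependent, and $\langle x,y,\dots,z\rangle$ for the condition that the listed forms vanish at a common point of $\Lambda$.

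A {\em variety over} $\G$ is a reduced variety $Y$ of pure dimension with a morphism to $\G$, both defined over $\R$. It need not be complete or irreducible. Its codimension is $\dim\G-\dim Y$, and $[Y]$ is the class of its push-forward cycle. Sums denote disjoint unions. If $T$ is a variety over $\G$ of complementary dimension, a {\em transverse point} of $(Y,T)$ is a pair of smooth points $(y,\tau)$ over the same $\Lambda$ for which $T_yY\oplus T_\tau T\to T_\Lambda\G$ is an isomorphism. By Kleiman's theorem \cite{kl}, for general $g\in GL_M$ the fiber product of $gY$ and $T$ consists of $[Y]\cdot[T]$ transverse points, and these avoid any given nowhere dense subvariety of $Y$.

\begin{defn}
For a collection $\Y$ of varieties over $\G$, let $n_\R(\Y,T)$ be the largest number of real transverse points of $(gY,T)$ with $Y\in\Y$ and $g\in GL_M(\R)$. Define $n_\C(\Y,T)$ in the same way by counting complex points. We write $\Y\succeq\Y'$ if $n_\R(\Y,T)\ge n_\R(\Y',T)$ and $n_\C(\Y,T)\ge n_\C(\Y',T)$ for every $T$.
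\end{defn}

The relation is transitive. Note that one $g$ is applied to all the terms of a sum. Transverse points persist when $g$ is perturbed, and real ones stay real. We may thus always take $g$ general, and so replace any variety by one that is birational to it over $\G$.

The implicit function theorem gives the first source of comparisons.

\begin{lemma}\label{limit}
Let $Y_t$ be a real algebraic family over $\G$, and let $Y'$ be a real union of components of $Y_0$ at whose general points the family is smooth over the $t$-line. Then $\{Y_t\}_{t\neq0}\succeq Y'$. In particular this holds if $Y'$ is a generically reduced flat limit of the $Y_t$.\qed
\end{lemma}

The second deals with limits of excess dimension. For a section $\sigma$ of a vector bundle, let $Z(\sigma)$ be the set of points where $\sigma$ vanishes transversally.

\begin{lemma}\label{excess}
Let $Y$ be a smooth variety over $\G$ and let $\sigma,\sigma'$ be sections of a vector bundle $E$ on $Y$. Let $W_i\subset Y$ be disjoint smooth locally closed subvarieties on which $\sigma$ vanishes, and suppose that the derivative $N_{W_i}\to E|_{W_i}$ of $\sigma$ is everywhere injective, with cokernel $E_i$. Let $\sigma_i'$ be the section of $E_i$ induced by $\sigma'$. If all of these are defined over $\R$, then
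$$
\{Z(\sigma+\ep\sigma')\}_{\ep\ne0}\ \succeq\ \sum_iZ(\sigma'_i).
$$
More precisely, each transverse point on the right is the limit as $\ep\to0$ of transverse points on the left, which are real if it is.
\end{lemma}

\begin{proof}
Near a point of $W_i$ choose coordinates $(u,v)$ with $W_i=\{u=0\}$ and a splitting of $E$ in which $\sigma=(u,0)+O(|u|^2)$ and $\sigma'=(\alpha,\beta)$. At a real point these choices can be made real. Substitute $u=\ep\tilde u$ and divide by $\ep$. The equations become
$$
\tilde u+\alpha(0,v)=O(\ep),\qquad \beta(0,v)=O(\ep).
$$
Together with the condition of meeting $T$, they have a nondegenerate solution at $\ep=0$ for each transverse point of $(Z(\sigma_i'),T)$. Apply the implicit function theorem. Distinct limits give distinct solutions.
\end{proof}

Let $\F_d$ be the collection of the varieties $Z(F)\subset\G$, where $F$ is a real polynomial of degree $d$, viewed as a section of $\Sym^dS^*$. Because $M\ge13$, a class of codimension at most $10$ is given by a unique symmetric polynomial in the Chern roots of $S^*$. We let $\deg Y$ be the value of $[Y]$ at $(1,1,1)$. For $Y\subset\G$ this is the degree of the cone of $3\times M$ matrices lying over $Y$, as one sees by restricting the $GL_3$-equivariant class of that cone to the scalars. Thus $\deg c_{\rm top}(\Sym^dS^*)$ is $2^6$ for $d=2$ and $3^{10}$ for $d=3$.

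\begin{lemma}\label{bezout}
Let $d\in\{2,3\}$. If $\F_d\succeq Y$ and $\deg Y=\deg c_{\rm top}(\Sym^dS^*)$, then $[Y]=c_{\rm top}(\Sym^dS^*)$.
\end{lemma}

\begin{proof}
Transverse points persist when $F$ is made general, so $n_\C(\F_d,T)\le c_{\rm top}(\Sym^dS^*)\cdot[T]$. Taking $T$ to be a Schubert variety, each Schur coefficient of $[Y]$ is at most the corresponding coefficient of $c_{\rm top}$. Every Schur polynomial involved is positive at $(1,1,1)$, so all the coefficients agree.
\end{proof}

Our varieties will be described by marking some points and lines of $\Lambda$ and requiring certain forms to vanish on them. Requiring a further form to vanish on all of $\Lambda$ does not change the degree. For a graph and a set $I$ of its vertices, let $e(I)$ be the number of edges with both ends in $I$. Call the graph {\em sparse} if $e(I)<2|I|-2$ whenever $|I|\ge2$.

\begin{lemma}\label{degree}
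{\rm(a)} Mark general lines $\ell_i$, indexed by the vertices of a sparse graph. Let $\mu_i$ forms vanish on $\ell_i$, and for each edge $ij$ let one more form vanish at $\ell_i\cap\ell_j$, all these forms being distinct. The degree of the resulting variety is the coefficient of $\prod t_i^2$ in
$$
\prod_i(1-t_i)^{-\mu_i}\prod_{ij}(1+t_i+t_j).
$$
{\rm(b)} Mark general points $P_i$, and let each of $\nu$ forms vanish at one or two of them. Regard the forms of the second kind as the edges of a graph, and let $k_i$ be the number of forms vanishing at $P_i$. If the graph is sparse the degree is $\prod\binom{k_i}2$. If it is a double edge or the complete graph on four vertices, the degree is $\prod\binom{k_i}2-\binom\nu2$.
\end{lemma}

\begin{proof}
(a) Over the product of the dual planes, with hyperplane classes $t_i$, form the projective bundle of matrices in which the chosen $\mu_i$ columns vanish on $\ell_i$. If $H$ is its hyperplane class, $\sum H^j$ pushes forward to $\prod(1-t_i)^{-\mu_i}$. The edge $ij$ imposes a determinantal equation of class $H+t_i+t_j$. Where the lines indexed by $I$ coincide, which happens in codimension $2|I|-2$, exactly $e(I)$ of these equations become vacuous. By sparseness no component lies over a diagonal. Away from the diagonals the equations are linear and independent on the fibers. They therefore cut out our variety with multiplicity one.

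(b) Work over the product of the planes, with hyperplane classes $p_i$. Each incidence is an equation of class $H+p_i$, and the same argument gives the coefficient of $\prod p_i^2$ in $\prod(1+p_i)^{k_i}$. For the two exceptional graphs the inequality fails only for the full vertex set, where it is an equality. There is then one more component, over the small diagonal, of degree $\binom\nu2$. It has multiplicity one if, for general forms through a common point, the linear equations $x(P_i-P_j)=0$ attached to the edges force all the $P_i$ to agree. Both graphs are unions of two spanning trees, and it suffices to put one affine coordinate on the first tree and the other on the second.
\end{proof}

The expression in (a) is multiplicative over the components of the graph. We need the following values, listed by the weights $\mu_i$:
\begin{equation}\label{table}
\begin{array}{c|ccc|ccc|ccc|c}
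\text{graph}&\multicolumn{3}{c|}{\text{vertex}}&\multicolumn{3}{c|}{\text{edge}}&\multicolumn{3}{c|}{\text{path}}&\text{triangle}\\
\text{weights}&1&2&3&1,1&2,1&2,2&1,1,1&2,1,1&2,0,2&2,2,1\\ \hline
\text{degree}&1&3&6&3&8&21&9&24&9&144
\end{array}
\end{equation}

\section{Shifts of Elementary Varieties}

We next describe the varieties that can be reduced to Schubert varieties, whatever the order in which the forms are moved. They come from two kinds of configurations in a projective plane.

\begin{itemize}
\item[I.] A point $P_0$, a line $L$, points $P_1,\dots,P_k$ on $L$, and lines $M_1,\dots,M_k$ such that $M_i$ contains $P_0$ and $P_i$.
\item[II.] A point $P_0$ on a line $L$, some further points $P_i$ on $L$, and some further lines $M_j$ through $P_0$.
\end{itemize}

Let $\B$ be the variety of all configurations of one such type. Its {\em flats} are the marked points and lines together with $0$ and the whole plane. In type II, $\B$ is a tower of $\P^1$-bundles over the flag variety. In type I it is smooth where $P_0\notin L$. Near the other configurations we can take $L=\{y=0\}$, $P_0=(0,t)$, $P_i=(p_i,0)$ and $M_i=\{y=t+s_ix\}$, so that up to a smooth factor $\B$ is given by
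\begin{equation}\label{local}
t+s_ip_i=0,\qquad i=1,\dots,k.
\end{equation}
Hence $\B$ is irreducible. The locus $t=0$ is the union of divisors $D_I$, one for each $I\subset\{1,\dots,k\}$, on which $p_i=0$ for $i\in I$ and $s_i=0$ for $i\notin I$. Each $D_I$ is of type II. At its general point $\B$ is smooth and $t$ is a local equation for $D_I$.

Let $A$ and $B$ be flats of $\B$ with $\dim A\le\dim B$, neither contained in the other for a general configuration. In both types their generic span $J$ and generic intersection $C$ are again flats of $\B$. The quotients $A/C$ and $J/B$ are line bundles, and inclusion defines a map
$$
\delta:A/C\to J/B .
$$

\begin{lemma}\label{delta}
The divisor of $\delta$ is reduced, $\B$ is generically smooth along it, and each of its components is of type {\rm I} or {\rm II}.
\end{lemma}

\begin{proof}
In type II the divisor is $\{A=B\}$ for two points or two lines, and it is $\{P_i=P_0\}+\{M_j=L\}$ for the pair $(P_i,M_j)$. In type I the function $\delta$ is, up to a unit,
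$$
\begin{array}{c|c|c|c|c|c}
(P_0,L)&(P_0,P_i)&(L,M_i)&(P_i,P_j)&(M_i,M_j)&(P_i,M_j)\\ \hline
t&p_i&s_i&p_i-p_j&s_i-s_j&s_j(p_i-p_j).
\end{array}
$$
Where $t\ne0$ these vanish only on the divisor $P_i=P_j$, $M_i=M_j$, which is of type I, and they do so simply. Near a general point of $D_I$ substitute $p_i=-t/s_i$ for $i\in I$ and $s_i=-t/p_i$ for $i\notin I$. Each entry then has order $0$ or $1$ in $t$.
\end{proof}

Now assign a flat $A_x$ of $\B$ to each form $x$, and let $Y(\B,A)$ be the variety of all $\Lambda$ with a configuration in $\P(\Lambda)$ such that each $x$ vanishes on $A_x$. In terms of matrices it is an open subset of a vector bundle over $\B$, divided by $GL_3$. It is therefore reduced, and irreducible of the expected dimension if it is not empty.

\begin{defn}
A variety over $\G$ is {\em elementary} if it is birational over $\G$ to some $Y(\B,A)$.
\end{defn}

In practice we use the following test. Suppose a variety is described by marked points and lines that are general subject to their incidences. It is elementary if there are a line $L$ and a point $P_0$ such that {\em all other marked points lie on $L$ and all other marked lines pass through $P_0$}. Indeed, the missing joins and intersections are determined by the rest. The line $L$ may be the zero line of one of the forms, and $P_0$ may be the intersection of two such lines.

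For two distinct forms $u$ and $v$, let $Y_t$ be obtained from $Y$ by substituting $u+tv$ for $v$ in its defining conditions. For $t\neq0$ this is a translate of $Y$. We refer to letting $t\to0$ as the {\em shift} $v\to u$. The translation does not depend on $Y$, so a shift can be applied to all terms of a sum at once.

\begin{lemma}\label{shift}
Under any shift, an elementary variety specializes, in the sense of Lemma \ref{limit}, to a sum of elementary varieties with the same total class.
\end{lemma}

\begin{proof}
If $A_v\subset A_u$ then $Y_t$ is constant. If $A_u\subset A_v$ the conditions say that $u+tv$ vanishes on $A_v$ and $v$ vanishes on $A_u$, so in the limit the two flats are interchanged.

Otherwise name the two flats $A$ and $B$ as above, and let $f$ be the one among $u$ and $u+tv$ that must vanish on $B$. For $t\ne0$ the conditions on $u$ and $v$ are equivalent to
\begin{equation}\label{pencil}
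f|_B=0,\qquad v|_C=0,\qquad f\circ\delta\pm tv=0\ \text{ on }A/C,
\end{equation}
where in the last equation $f$ is regarded as a functional on $J/B$. In terms of matrices, the first two equations and the conditions on the other forms define a vector bundle over $\B\times\C$. At $t=0$ the last equation is the product of $\delta$ with the fiber coordinate $u|_{J/B}$. By Lemma \ref{delta} the limit is generically reduced, with the following components:
\begin{itemize}
\item[(i)] one over $\B$, with $A_u=J$ and $A_v=C$;
\item[(ii)] one over each component of $\{\delta=0\}$, with $A_u=B$ and $A_v=C$.
\end{itemize}
All are elementary. The classes agree because $c_1((A/C)^*)=[\delta=0]+c_1((J/B)^*)$.
\end{proof}

\begin{prop}\label{sort}
If $Y$ is a sum of elementary varieties, then $Y\succeq\Omega$ for a sum $\Omega$ of Schubert varieties, all defined by the coordinate flag, with $[\Omega]=[Y]$.
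\end{prop}

\begin{proof}
Run repeatedly through the shifts $x_j\to x_i$ with $i<j$. A term is unchanged by such a shift if $A_{x_j}\subset A_{x_i}$. Otherwise it is replaced by finitely many terms, each having either a smaller $\dim\B$, or the same $\B$ and a smaller value of $\sum_i i\dim A_{x_i}$. After finitely many rounds, then, every term satisfies $A_{x_1}\supset A_{x_2}\supset\cdots$.

The Borel subgroup of the coordinate flag acts on such a term, so its image in $\G$ is a Schubert variety. If the fibers have positive dimension, the term has class zero and no transverse points, and we drop it. If not, it is a connected equivariant covering over the open Schubert cell, which is simply connected. It is then birational to the Schubert variety.
\end{proof}

\section{Degenerating the Equation}

By Lemma \ref{bezout} and Proposition \ref{sort}, our goal is to find sums $Y$ of elementary varieties with $\F_d\succeq Y$ and with the full degree. The quadric shows the pattern.

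\begin{lemma}\label{quadric}
$\F_2\succeq Y$ for a sum $Y$ of elementary varieties of degree $2^6$.
\end{lemma}

\begin{proof}
Take $F=u_1v_1+\ep_1(u_2v_2+\ep_2u_3v_3)$ and apply Lemma \ref{excess} twice. Along $\{u_1=0,\ v_1\neq0\}$ the derivative of $u_1v_1$ is multiplication by $v_1$, and its cokernel is the space of quadrics on the line $L=\{v_1=0\}$. Where $u_2$ vanishes on $L$ and $v_2$ does not, the next cokernel is given by evaluation at the point $P=L\cap\{v_2=0\}$. The last equation has the simple solution $u_3(P)=0$. This is an elementary variety of degree $8$, by (\ref{table}). Interchanging $u_i$ and $v_i$ gives eight of them.
\end{proof}

For the cubic we use eleven of the forms, named $a_i,b_i,h_i$ $(i=1,2,3)$ and $w_1,w_2$. Write $H=h_1h_2h_3$ and $Q=w_1w_2$, and set
\begin{equation}\label{F}
\begin{aligned}
F&=a_1a_2a_3+\ep_1F_1, &\qquad F_1&=b_1b_2b_3+\ep_2F_2,\\
F_2&=b_1Q+\ep_3F_3, &\qquad F_3&=H+\ep_4F_4,\\
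F_4&=(a_1+\eta a_2)\,b_2\,(h_1+\eta h_2).
\end{aligned}
\end{equation}
We apply Lemma \ref{excess} to $\ep_1,\ep_2,\ep_3,\ep_4$ in turn, and then let $\eta\to0$. At each step the lemma is applied to the disjoint union of all the varieties obtained so far, so the same parameters serve all of them. Solutions are recovered in the opposite order: one fixes $\eta$ first and $\ep_1$ last.

The first two steps lead to the following strata. In each of them exactly one $a_i$ vanishes on $\Lambda$, and the other two are denoted by $a$ and $a'$.

\begin{itemize}
\item {\em Triangles.} For a permutation $(j,k,l)$ of $(1,2,3)$, the forms $b_j$ and $b_k$ are non-zero multiples of $a$ and $a'$, and $a,a',b_l$ are independent. The {\em vertices} are those of the triangle $aa'b_l=0$.
\item {\em Quadrilaterals.} One $b_j$ vanishes on $\Lambda$, the others are denoted by $b$ and $b'$, and any three of $a,a',b,b'$ are independent. The {\em vertices} are the four points $aa'=bb'=0$.
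\end{itemize}

There are 18 triangle strata and 9 quadrilateral strata. On each, let $E$ be the bundle whose sections record the values of a cubic at the vertices.

\begin{lemma}\label{first}
For every real cubic $F_2$ we have $\F_3\succeq\sum Z(F_2)$, where the sum is over the $27$ strata and $F_2$ is regarded as a section of $E$.
\end{lemma}

\begin{proof}
Where $a_i=0$ and $a,a'$ are independent, the derivative of $a_1a_2a_3$ is $\lambda\mapsto\lambda aa'$ on $\Lambda^*$. It is injective, with cokernel $\Sym^3\Lambda^*/(aa')$. Now consider the section $b_1b_2b_3$ of this cokernel.

On a triangle stratum use the coordinates $x=a$, $y=a'$, $z=b_l$. The normal directions are the variations of $b_j$ modulo $x$ and of $b_k$ modulo $y$. The derivative maps them isomorphically onto the span of $y^2z,\ yz^2,\ x^2z,\ xz^2$. What remains is spanned by $x^3,y^3,z^3$, so the cokernel is $E$. On a quadrilateral stratum the derivative is $\lambda\mapsto\lambda bb'$. This is injective modulo $aa'$, and its cokernel $\Sym^3\Lambda^*/(aa',bb')$ is again $E$.
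\end{proof}

We will find varieties of total degree $3^7=2187$ on each stratum. Since $27\cdot3^7=3^{10}$, that is exactly what is needed. From now on we shrink the varieties $W_i$ of Lemma \ref{excess} to dense open subsets without comment.

\section{Triangles}

Some solutions leave a triangle stratum as $\ep_3\to0$, so we begin by enlarging it. Mark three non-concurrent lines in $\Lambda$, and require each of $a,a',b_1,b_2,b_3$ only to vanish on its own side. This is a smooth variety over $\G$ on which $E$ is still defined. The original stratum is the open subset where none of the five forms is zero.

\begin{lemma}\label{triangle}
Each triangle stratum contributes elementary varieties of total degree $2187$.
\end{lemma}

\begin{proof}
Let $L$ be the side on which $b_1$ vanishes, let $P_1,P_2$ be its vertices, and let $P_0$ be the third vertex. The section $b_1Q$ vanishes identically at $P_1$ and $P_2$. Its value at $P_0$ vanishes simply on three divisors:
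$$
w_1(P_0)=0,\qquad w_2(P_0)=0,\qquad b_1=0 .
$$
On each the cokernel records the values at $P_1$ and $P_2$. There $H$ vanishes transversally along the nine varieties $h_i(P_1)=h_j(P_2)=0$. For $i=j$ this says that $h_i$ vanishes on $L$. All 27 varieties are elementary.

We must check that the solutions recovered from $b_1=0$ lie in the original stratum. We may assume $H(P_0)\ne0$, and so $F_3(P_0)\ne0$ for small $\ep_4$. The equation $b_1Q(P_0)+\ep_3F_3(P_0)=0$ then forces $b_1\ne0$.

The degrees are given by (\ref{table}). The sides carry $2,2,1$ forms, and there are two cases according to the number carried by $L$:
$$
\begin{array}{l|c|c|c}
&\text{number}&\text{degree if $L$ carries one}&\text{degree if $L$ carries two}\\ \hline
w_k(P_0)=0,\ i\neq j&12&144&144\\
w_k(P_0)=0,\ i=j&6&3\cdot21&6\cdot8\\
b_1=0,\ i\ne j&6&9&24\\
b_1=0,\ i=j&3&9&9
\end{array}
$$
The totals are $1728+378+54+27=2187$ and $1728+288+144+27=2187$.
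\end{proof}

\section{Quadrilaterals}

The quadrilateral strata behave differently according to whether $b_1$ vanishes on $\Lambda$ or defines a side. In both cases we meet varieties on which a form $x_{ij}$ passes through each vertex, so that
\begin{equation}\label{quad}
[a\,b\,x_{11}]=[a\,b'\,x_{12}]=[a'\,b\,x_{21}]=[a'\,b'\,x_{22}]=0 .
\end{equation}
We say that such a variety has type $K_0$ if the four $x_{ij}$ are distinct, type $K_1$ if exactly one pair of opposite vertices shares a form and the other two forms are distinct, and type $K_2$ if both pairs share a form. By Lemma \ref{degree}(b) their degrees are $81$, $81$ and $81-15=66$. They will be made elementary in the next section.

\begin{lemma}\label{quadA}
Each of the three strata with $b_1=0$ contributes varieties of total degree $2187$, which are elementary or of type $K_1$ or $K_2$.
\end{lemma}

\begin{proof}
Here $b_1Q$ is identically zero and we pass directly to $H$. Assign a factor $h_i$ to each vertex, using no factor more than twice, and require it to vanish there. Along the resulting variety $H$ vanishes transversally. A factor used on two adjacent vertices vanishes on a side, and the variety is then elementary. The possibilities are:
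$$
\begin{array}{l|c|c}
\text{repeated factors lie on}&\text{number}&\text{degree}\\ \hline
\text{two opposite sides}&12&9\\
\text{one side}&24&27\\
\text{both diagonals }(K_2)&6&66\\
\text{one diagonal }(K_1)&12&81
\end{array}
$$
These add up to $2124$.

The section $H$ also vanishes where one $h_i$ is zero. Call the other two $h$ and $h'$. The derivative $\lambda\mapsto\lambda hh'$ is injective as long as $hh'$ vanishes at no more than one vertex, and its cokernel is a line bundle. The section induced by $F_4$ is the $10\times10$ determinant $\Delta(F_4)$ formed by $F_4$ and the products of $aa'$, $bb'$, $hh'$ with a basis of $\Lambda^*$. It has degree $21$ in the matrix entries.

Divide $F_4|_\Lambda$ by the appropriate power of $\eta$ and let $\eta\to0$. With suitable naming the limit is $abh$. Let $x\in\{a,a'\}$, $y\in\{b,b'\}$, $z\in\{h,h'\}$ with $(x,y,z)\ne(a',b',h')$. If $[xyz]=0$, all ten cubics have a common zero, so $[xyz]$ divides $\Delta(abh)$. Moreover $\Delta(abh)\neq0$, as one sees by taking $a=a'$, $b=b'$ and $h=h'$ to be a basis. Comparing degrees, $\Delta(abh)$ is a constant times the product of these seven brackets. Each defines an elementary variety of degree $3$. The three choices of $h_i$ contribute $63$, and $2124+63=2187$.
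\end{proof}

On the remaining six strata we take $b=b_1$. As before we enlarge the stratum. Mark four distinct points $s,s',p,p'$ of $\Lambda$, and require
$$
a(s)=a(p)=0,\qquad a'(s')=a'(p')=0,\qquad b(s)=b(s')=0,\qquad b'(p)=b'(p')=0 .
$$
This is a smooth variety carrying $E$. The original stratum is the open subset where no three of the points are collinear and none of the four forms is zero.

We also need some hypersurfaces. Using cross products of columns, put $p=a\times b'$, $p'=a'\times b'$ and $P=a\times a'$, and let
\begin{equation}\label{Phi}
\Phi_{ij}\ =\ (H/h_i)(p)\;h_i(P)\;Q(p')\ -\ (H/h_j)(p')\;h_j(P)\;Q(p),
\end{equation}
with the common factor $h_i(P)$ omitted if $i=j$. When $[aa'b']=0$ the vectors $p$ and $p'$ are multiples of $P$ and the two terms cancel. Thus $D_{ij}=\Phi_{ij}/[aa'b']$ is a polynomial, of degree $12$ if $i\neq j$ and $9$ if $i=j$. It is linear in $w_1$, and with the same omission
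\begin{equation}\label{Dlimit}
\begin{aligned}
D_{ij}|_{w_1=a}\ &=\ \pm\,(H/h_i)(p)\;h_i(P)\;w_2(p'),\\
D_{ij}|_{w_1=a'}\ &=\ \pm\,(H/h_j)(p')\;h_j(P)\;w_2(p).
\end{aligned}
\end{equation}
Each right-hand side is a product of distinct brackets, and the two have no common factor. It follows that $D_{ij}$ is irreducible. In particular no bracket in the forms $a,a',b',h_k,w_k$ vanishes at a general point of $\{D_{ij}=0\}$.

\begin{lemma}\label{quadB}
Each of the six strata with $b=b_1$ contributes varieties of total degree $2187$. They are elementary, or of type $K_0$, or birational to $\{b=D_{ij}=0\}$.
\end{lemma}

\begin{proof}
The section $bQ$ vanishes identically at $s$ and $s'$. We use three kinds of zeros of the pair $\bigl(bQ(p),\,bQ(p')\bigr)$.

(1) Let $w_k(p)=w_l(p')=0$. The cokernel records the values at $s$ and $s'$, and $H$ vanishes transversally along $h_i(s)=h_j(s')=0$. If $k\neq l$ and $i\ne j$ we get 12 varieties of type $K_0$. If exactly one of $k=l$ and $i=j$ holds we get 18 elementary varieties of degree $27$. If both hold we get 6 elementary varieties of degree $9$. The total is $972+486+54=1512$.

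(2) Let $p$ lie on the line $L$ through $s$ and $s'$, and let $w_l(p')=0$. The function $b(p)$ vanishes simply on the first of these divisors, so the derivative is injective and the cokernel is as in (1). We take $h_i(s)=h_j(s')=0$ with $i\ne j$. The variety is elementary, with $P_0=p'$. On it $a$ and $b$ both vanish on $L$, and $h_i$ serves only to determine $s$. Its degree is therefore that of the path with weights $2,1,1$, namely $24$. The roles of $p$ and $p'$ can be exchanged, so there are $2\cdot2\cdot6=24$ such varieties, of total degree $576$.

(3) Let $b=0$, with the four points in general position. If $\ell$ is a linear form vanishing at $s$ and $s'$, the image of the derivative is spanned by $\bigl(\ell Q(p),\,\ell Q(p')\bigr)$. The section induced by $H$ in the cokernel has the three components
$$
H(s),\qquad H(s'),\qquad H(p)\,\ell Q(p')-H(p')\,\ell Q(p).
$$
Solve the first two by $h_i(s)=h_j(s')=0$, which determines $s$ and $s'$. Then $\ell$ is proportional to $h_i$ on the line $a=0$ and to $h_j$ on the line $a'=0$, so
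$$
\ell(p)=\ell(P)\,\frac{h_i(p)}{h_i(P)},\qquad \ell(p')=\ell(P)\,\frac{h_j(p')}{h_j(P)} .
$$
The third component is thus $D_{ij}$, up to a factor that is invertible at a general point of $\{D_{ij}=0\}$. These nine varieties have total degree $6\cdot12+3\cdot9=99$.

In cases (2) and (3) we may assume that $H(p)\neq0$. The equation $bQ(p)+\ep_3F_3(p)=0$ then shows that the recovered solutions have $b(p)\ne0$. So $b\ne0$ and $p\notin L$, and they lie in the original stratum. Finally, $1512+576+99=2187$.
\end{proof}

\section{Breaking the Quadrilaterals}

Lemmas \ref{first}, \ref{triangle}, \ref{quadA} and \ref{quadB} give a sum of degree $3^{10}$. Its terms are elementary except for those of type $K_0$, $K_1$, $K_2$ and the hypersurfaces $D_{ij}$. We now remove the exceptions.

\begin{lemma}\label{break}
Each of the following has a generically reduced flat limit with elementary components:
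\begin{itemize}
\item[{\rm(a)}] a variety of type $K_0$ under the shift $x_{22}\to a$;
\item[{\rm(b)}] a variety of type $K_1$ or $K_2$ under the shift $b\to a$.
\end{itemize}
\end{lemma}

\begin{proof}
We take the limits of the four equations (\ref{quad}), dividing the first by $t$ in case (b). We will see that the limiting equations have codimension four. The family of complete intersections is then flat near $t=0$, of degree $81$. By the degrees found in Section 5, its general member is our variety for types $K_0$ and $K_1$. For type $K_2$ it is the union of our variety and the locus $R$, of degree $15$, where all six forms vanish at a common point. The shift preserves $R$.

In three of the four cases the limit includes a pair of equations $[xyz]=[xyz']=0$, which defines $\{x\parallel y\}\cup\langle x,y,z,z'\rangle$. We list that pair first. Each later equation introduces a new form, and its other two forms are generically independent on every component obtained so far. Hence the codimension is four. We exhibit components whose degrees, computed by Lemma \ref{degree}, add up to $81$; they are then all the components, and each has multiplicity one. In the lists a bracket stands for its vanishing, and each entry is the closure of the locus that is general subject to the stated conditions.

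\smallskip
{\em Type $K_0$.} Write $(x_{11},x_{12},x_{21})=(h,w,h')$. The limit is $[ab'w]$, $[ab'a']$, $[abh]$, $[a'bh']$:
$$
\begin{array}{lr}
a=0,\ [a'bh']&3\\
a\parallel b',\ [abh],\ [a'bh']&24\\
\langle a,b',a',w\rangle,\ [abh],\ [a'bh']\qquad&54
\end{array}
$$

{\em Type $K_1$ with $x_{12}=x_{21}=h$.} Write $(x_{11},x_{22})=(k,k')$. The limit is $[ahb']$, $[aha']$, $[a'b'k']$, $[abk]$:
$$
\begin{array}{lr}
a=0,\ [a'b'k']&3\\
a\parallel h,\ [a'b'k'],\ [abk]&24\\
a'\parallel b',\ [aha'],\ [abk]&24\\
\langle a,h,a',b',k'\rangle,\ [abk]\qquad&30
\end{array}
$$

{\em Type $K_2$.} Write $x_{12}=x_{21}=h$ and $x_{11}=x_{22}=k$. The limit is $[ahb']$, $[aha']$, $[a'b'k]$, $[akb]$:
$$
\begin{array}{lr}
a=0,\ [a'b'k]&3\\
a\parallel h,\ [a'b'k],\ [akb]&24\\
a'\parallel b',\ [aha'],\ [akb]&24\\
\langle a,h,a',b',k\rangle,\ a\parallel k\qquad&15\\
R&15
\end{array}
$$
The first four make up the limit of our variety.

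\smallskip
{\em Type $K_1$ with $x_{11}=x_{22}=h$.} Write $(x_{12},x_{21})=(k,k')$. The limit is $[a'b'h]$, $[ahb]$, $[ab'k]$, $[aa'k']$. The last three equations are linear in $b$, $k$ and $k'$ respectively. Over the part of the hypersurface $[a'b'h]=0$ where $a$ is independent of each of $h,b',a'$, they define a vector bundle, which gives one reduced component. The locus where $a$ is non-zero and dependent with exactly $m\geq1$ of these three forms has codimension at least $m+1$ in the hypersurface, so no component lies over it. The locus $a=0$ gives one more component. It is reduced because the last three equations are generically independent linear equations in $a$.

\smallskip
Every component above passes the test of Section 2. For $a=0$ only a single bracket remains. For the others take $L$ to be the zero line of $b$ in type $K_0$, that of $k$ for the second entry of type $K_2$, and that of $a$ in all the remaining cases.
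\end{proof}

\begin{prop}\label{cubic}
$\F_3\succeq Y$ for a sum $Y$ of elementary varieties of degree $3^{10}$.
\end{prop}

\begin{proof}
Apply to the whole sum, in this order, the shifts
$$
w_1\to a_1,\quad w_1\to a_2,\quad w_1\to a_3,\quad b_2\to a_2,\quad b_3\to a_3 .
$$
Terms that are or become elementary stay so, by Lemma \ref{shift}. On any other term exactly one $a_i$ vanishes, and a shift onto that $a_i$ has no effect.

By (\ref{Dlimit}), the first shift of $w_1$ onto $a$ or $a'$ breaks $\{b=D_{ij}=0\}$ into distinct brackets. On a term of type $K_0$ the form $w_1$ passes through a single vertex. Shifting it onto the one of $a,a'$ that contains this vertex has no effect. Shifting it onto the other is case (a) of Lemma \ref{break}. The terms of type $K_1$ and $K_2$ do not involve $w_1$, and for them $\{b,b'\}=\{b_2,b_3\}$. Since $a_2$ and $a_3$ do not both vanish, one of the last two shifts is case (b).

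Lemma \ref{limit} applies at each step, and the degree is preserved throughout.
\end{proof}

\section{The Reality Theorem and Examples}

Combining Lemma \ref{quadric} and Proposition \ref{cubic} with Lemma \ref{bezout} and Proposition \ref{sort} gives the result for a single hypersurface.

\begin{theorem}\label{one}
For $d=2$ and $d=3$ there is a sum $\Omega_d$ of Schubert varieties, all defined by the coordinate flag, with $\F_d\succeq\Omega_d$ and $[\Omega_d]=c_{\rm top}(\Sym^dS^*)$.\qed
\end{theorem}

To intersect several of these we use the theorem of Mukhin, Tarasov and Varchenko \cite{mtv1,mtv2}: {\em Schubert varieties in a Grassmannian whose codimensions add up to its dimension, and whose flags osculate a real rational normal curve at distinct real points, meet transversally and only in real points.} Note that the same flags work for every choice of Schubert conditions.

\begin{proof}[Proof of the Reality Theorem]
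Choose $M\ge\max(13,n+2)$. Lying in an $(n+1)$-dimensional subspace $V\subset\C^M$ is a Schubert condition on $\Lambda$. For a flag in $\C^M$ transverse to $V$, the condition $\lambda^j$ restricts to the same condition for the induced flag in $V$. We may therefore work in $\G$, with one extra Schubert condition.

Translate $\Omega_{d_1},\dots,\Omega_{d_k}$ and the $m+1$ Schubert varieties so that their flags osculate a real rational normal curve at distinct real points. Their fiber product over $\G$ then consists of $N$ real transverse points. Now replace the $\Omega_{d_i}$ one at a time. At the $i$th step let $T$ be the part of the fiber product of the other factors along which those factors are smooth and transverse. Theorem \ref{one} gives a real $F_i$ such that $(Z(F_i),T)$ has at least $N$ real transverse points.

After $k$ steps, and after restricting to $V$, we have real forms and flags for which the problem has at least $N$ nondegenerate real solutions. These persist for all nearby real data. For general data there are exactly $N$ complex solutions, by the theorems of Bertini and Kleiman. So for general nearby data there are no others.
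\end{proof}

\begin{ex}
The planes on a general cubic fivefold in $\P^6$ form a surface of degree $2835$ \cite{dm}. Thus there are a smooth real cubic fivefold and two real $3$-planes such that all $2835$ planes of the fivefold that meet both $3$-planes are real.
\end{ex}

\begin{ex}
With no Schubert conditions, a general intersection of $p$ cubics and $q$ quadrics in $\P^n$ contains finitely many planes when $10p+6q=3(n-2)$. This has a solution $n$ for every $q$ and every $p$ divisible by three; the first with $p>0$ is three cubics in $\P^{12}$. All of these Fano problems are fully real. Because the conclusion holds on an open set, the equations can be taken to have rational coefficients. The planes are then all defined over one totally real number field.
\end{ex}

\end{document}
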